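# On the rotation of the polarization of light by a packet of gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propagation of electromagnetic radiation through a superposition of plane gravitational waves is studied to second order in the strain. The nonlinear terms of the Einstein equations are included, and the geometrical optics approximation is not made. The first order leaves no net effect. At second order the plane of polarization undergoes a net rotation, which is found in closed form. At every frequency of the light, its integral over the wave front equals $4\pi GJ_z+2\pi G\mathcal H$, where $J_z$ is the angular momentum of the packet along the beam and $\mathcal H$ is its total helicity. The second term is an optical activity of gravitational radiation. It accumulates along the line of sight, but is estimated to be far too small to observe.

## I. INTRODUCTION

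The rotation of the polarization of light by a gravitational field has been studied since the work of Skrotskii and Plebanski on rotating bodies [1]. For radiative fields, Montanari [2] obtained the phase and the polarization of light in a weak plane gravitational wave, at first order in the strain and for light of much shorter wavelength. He ended by asking whether a measurable effect could be found in light coming from cosmological distances.

The single plane wave has since been solved completely. The restriction on the wavelength was removed in [3] and that on the amplitude in [4] (see also [5,6]). More general waves have been treated at first order [7], and first-order polarization effects are still under study [8]. At that order nothing accumulates along a ray which crosses a source-free wave. The exact plane wave cannot settle the matter at higher order, because it fills the whole wave front of the light and leaves no undisturbed ray for comparison.

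Several effects related to ours are known. The gravitational field of a circularly polarized laser beam is optically active [9]. A chiral fermion current rotates the polarization of gravitational waves [10]. The helicity flux of gravitational waves makes gyroscopes precess [11]. The graviton–photon scattering amplitude is also known [12], and Bartolo *et al.* [13] used its forward limit in a kinetic equation for the Stokes parameters. Their equations have no term in the graviton helicity. They contain instead a term which changes the photon helicity, and which does not arise in our calculation.

The purpose of this paper is to find the first nonvanishing net rotation produced by a general packet of gravitational waves. Let the light travel along $z$, let $\mathbf x$ be the position on its wave front, and let $\Delta$ be the Laplacian in $\mathbf x$. We show that light of short wavelength is rotated by the angle

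$$\psi(\mathbf x)=-2\pi G\,s-8\pi G\,\Delta^{-1}(\nabla\times\boldsymbol\Pi).\tag{1.1}$$

Here $s$ and $\boldsymbol\Pi$ are the helicity and the transverse momentum of the gravitational radiation which crosses unit area of the front. No relation is assumed between the size of the packet and its wavelength. We also find the rotation $\psi_k$ for light of finite frequency $k$, and we prove that for every $k>0$

$$\Sigma\equiv\lim_{R\to\infty}\int\psi_k\,e^{-|\mathbf x|^2/R^2}d^2x=4\pi G\,J_z+2\pi G\,\mathcal H .\tag{1.2}$$

To our knowledge Eqs. (1.1) and (1.2) are new. The scattering kernel met on the way is the amplitude of [12] in suitable variables. We derive it classically because its phase is essential here.

The electromagnetic field is a test field. All results concern the first two orders of the expansion in the strain, and no claim is made about the convergence of that expansion. We set $c=1$ and follow the conventions of [14].

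In Sec. II we describe the gravitational field, and in Sec. III we solve the Maxwell equations in it. The phase shifts of the two helicities are found in Sec. IV, and Eqs. (1.1) and (1.2) in Sec. V. In Sec. VI we obtain Eq. (1.1) again, independently, by transport along the rays. Two applications are given in Sec. VII.

## II. GRAVITATIONAL FIELD

Put $u=t-z$ and $v=(t+z)/2$, so that the flat metric is $-2\,du\,dv+d\mathbf x^2$. We use the null basis

$$\ell=\partial_v,\qquad n=\partial_u,\qquad m=(\partial_1+i\partial_2)/\sqrt2,\qquad \ell\cdot n=-1,\quad m\cdot\bar m=1 .$$

The unperturbed rays are tangent to $\ell$. An overdot means $\partial_v$, capital indices run over $1,2$, and $\mathbf a\times\mathbf b=a_1b_2-a_2b_1$.

For complex $\beta$, a null rotation which fixes $\ell$ takes $n$ and $\bar m$ into

$$n_\beta=n+\beta m+\bar\beta\bar m+|\beta|^2\ell,\qquad \xi_\beta=\bar m+\beta\ell .\tag{2.1}$$

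Every null vector not parallel to $\ell$ can be written as $q=w\,n_\beta$. If $\mathbf p$ is its transverse part, then

$$\beta=\frac{\bar m\cdot\mathbf p}{w},\qquad q\cdot x=\mathbf p\cdot\mathbf x-wv-\frac{p^2}{2w}\,u .\tag{2.2}$$

We write the metric as $g=\eta+\lambda h+\lambda^2X$, where $\lambda$ counts orders and is finally set to one. The first-order field is

$$h_{\mu\nu}=\int dw\,d^2p\;a(w,\mathbf p)\,\xi_\mu\xi_\nu\,e^{iq\cdot x}+\text{c.c.},\qquad \xi=\xi_\beta .\tag{2.3}$$

The modes with $w>0$ have helicity $+2$, and those with $w<0$ have helicity $-2$. The vector $\xi_\beta$ differs from the usual circular polarization vector only by a phase and a multiple of $q$. Hence (2.3) is gauge equivalent to a general superposition of transverse–traceless waves. It satisfies

$$h_{\mu\nu}\ell^\nu=0,\qquad h^\mu{}_\mu=0,\qquad\partial^\mu h_{\mu\nu}=0,\qquad\Box h_{\mu\nu}=0 .\tag{2.4}$$

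*We assume throughout that $a$ is smooth, with compact support in $w\neq0$.* The packet thus has a finite band of frequencies and no component inside some cone, however narrow, about the direction of the light. On each plane $u=\text{const}$, $h$ and its derivatives then decrease faster than any power of $v$ and $\mathbf x$.

The field is described by

$$H=h_{11}+ih_{12}=\int dw\,d^2p\;a\,e^{iq\cdot x}.$$

In the quadratic theory $H/\sqrt{32\pi G}$ is a canonically normalized complex scalar, whose particles and antiparticles are the gravitons of the two helicities. The helicity and the transverse momentum crossing unit area of the plane $u=\text{const}$ are therefore

$$s=-\frac1{8\pi G}\int{\rm Im}(\bar H\dot H)\,dv,\qquad \boldsymbol\Pi=-\frac1{16\pi G}\int{\rm Re}(\dot{\bar H}\,\nabla H)\,dv .\tag{2.5}$$

A rotation through $\alpha$ about the $z$ axis rotates the argument of $H$ and multiplies $H$ by $e^{2i\alpha}$. The total helicity and angular momentum are thus

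$$\mathcal H=\int s\,d^2x=2\hbar(N_+-N_-),\qquad J_z=\int\mathbf x\times\boldsymbol\Pi\;d^2x-\mathcal H ,\tag{2.6}$$

where $N_\pm$ are the graviton numbers. Both quantities are independent of $u$.

At second order the vacuum equations read $R^{(1)}[X]=-R^{(2)}[h]$. For a field obeying (2.4) one has [14, §35.13]

$$\begin{aligned}2R^{(2)}_{\mu\nu}={}&\tfrac12\partial_\mu h_{\rho\sigma}\partial_\nu h^{\rho\sigma}+h^{\rho\sigma}\left(\partial_\mu\partial_\nu h_{\rho\sigma}+\partial_\rho\partial_\sigma h_{\mu\nu}-\partial_\sigma\partial_\nu h_{\rho\mu}-\partial_\sigma\partial_\mu h_{\rho\nu}\right)\\&+\partial^\sigma h_\nu{}^\rho\left(\partial_\sigma h_{\rho\mu}-\partial_\rho h_{\sigma\mu}\right).\end{aligned}\tag{2.7}$$

Take two modes of (2.3), each from either the first term or its conjugate, with wave vectors $q_j=w_jn_{\beta_j}$. They contribute to $R^{(2)}_{\mu\nu}$ a term $S_{\mu\nu}e^{iQ\cdot x}$, where

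$$Q=q_1+q_2,\qquad Q^2=-2w_1w_2|\beta_1-\beta_2|^2 .$$

By the Bianchi identity the trace-reversed $S$ is orthogonal to $Q$. A solution is therefore $X=-2Se^{iQ\cdot x}/Q^2$.

We must check that these solutions can be superposed. When $\beta_1=\beta_2=\beta$, Eq. (2.7) gives $S\propto n_\beta n_\beta$, while $Q\propto n_\beta$. The linearized Riemann tensor of $Se^{iQ\cdot x}$ then vanishes. Since it depends smoothly on the modes, it is $O(|\beta_1-\beta_2|)$ in general.

It follows that the linearized curvature of $X$ is a double superposition of plane waves with a kernel bounded by

$$C/|\beta_1-\beta_2| ,\tag{2.8}$$

which is integrable. The integral for $X$ itself converges once we subtract from $Se^{iQ\cdot x}$ its value at $\beta_2=\beta_1$, which is pure gauge. This is the second-order metric used below.

## III. ELECTROMAGNETIC FIELD

A closed two-form which is self-dual with respect to $g$ solves the Maxwell equations. We call self-dual the eigenspace of the Hodge operator which in flat space contains $\ell\wedge m$. It also contains $n\wedge\bar m$, and hence $n_\beta\wedge\xi_\beta$.

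Write $g=\eta\exp(\lambda h+\lambda^2h^{(2)})$, so that $h^{(2)}=X-\frac12h\cdot h$. By conformal invariance we may replace the exponent by its trace-free part $b$. Let $b$ act on two-forms by $\hat b(U\wedge V)=bU\wedge V+U\wedge bV$. This operator anticommutes with the flat Hodge operator.

The map $e^{\hat b/2}$ takes flat self-dual forms to forms which are self-dual for $g$. Splitting it into its even and odd parts, we see that the latter forms are

$$F=\phi+\tanh(\hat b/2)\,\phi=\phi+\tfrac12\hat b\,\phi+O(\lambda^3),\tag{3.1}$$

with $\phi$ self-dual in flat space. This way of describing a conformal structure is borrowed from [15]. We expand $\phi=\phi_0+\lambda\phi_1+\lambda^2\phi_2$, and take as the incident wave $\phi_0=d\big(f(u)\,m\big)$.

At first order the solution, for any profile $f$, is

$$A_\mu=\left(m_\mu+\tfrac12\lambda\,h_{\mu\nu}m^\nu\right)f(u).\tag{3.2}$$

Indeed, since $h\ell=0$, the first-order part of $dA$ is $\frac12\hat h\phi_0+\phi_1$, with

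$$\phi_1=\tfrac12f\,d(hm)=\tfrac i2f\int dw\,d^2p\;a\;q\wedge\xi\;e^{iq\cdot x}.\tag{3.3}$$

This form is self-dual, as (3.1) requires. Equation (3.2) is the superposition, in adapted coordinates, of the plane wave solutions of [2,3]. The perturbation tends to zero along every ray, so there is no net effect at this order.

At second order $F_2=\phi_2+\frac12Y$, where

$$Y=\hat h^{(2)}\phi_0+\hat h\,\phi_1\tag{3.4}$$

is anti-self-dual (the trace of $h^{(2)}$ being omitted). Therefore $dF_2=0$ implies $d{*F_2}=d{*Y}$. In the Lorenz gauge this reads

$$\Box A_{2\,\nu}=\partial^\mu Y_{\mu\nu}.\tag{3.5}$$

From now on $f=e^{-iku}$ with $k>0$. This is light of positive helicity, with $\phi_0=ik\,\ell\wedge m\,e^{-iku}$. A pair of gravitational modes gives a term $Ye^{iK\cdot x}$, with

$$K=k\ell+Q=k'\ell+Wn+\mathbf P,\qquad W=w_1+w_2,\quad\mathbf P=\mathbf p_1+\mathbf p_2 .$$

The corresponding potential is $-iK^\mu Y_{\mu\nu}e^{iK\cdot x}/K^2$. The scattered wave is, as usual, the retarded minus the advanced solution. For $K^0>0$ it equals $2\pi\delta(K^2)K^\mu Y_{\mu\nu}e^{iK\cdot x}$. It is self-dual, and so has the helicity of the incident wave.

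On $K^2=0$, with $\mathbf P\ne0$, we define

$$\zeta=\frac{\bar m\cdot\mathbf P}{k'},\qquad M=\ell+\zeta m,\qquad\tilde m=\bar m+\zeta n .$$

Then

$$K=k'(M+\bar\zeta\tilde m),\qquad W=\frac{P^2}{2k'},\qquad Q^2=2kW,\qquad M\cdot M=M\cdot Q=0 .\tag{3.6}$$

In the gauge $A\cdot n=0$, the component of the scattered wave along $m$ is its contraction with $\tilde m$. This equals $2\pi\delta(K^2)\,k'\,Y(M,\tilde m)$, where

$$(U\wedge V)(M,\tilde m)=(M\cdot U)(\tilde m\cdot V)-(M\cdot V)(\tilde m\cdot U).$$

We now evaluate the two terms of (3.4), omitting exponentials and mode amplitudes. Since $M\cdot\ell=M\cdot m=0$, $\tilde m\cdot m=1$ and $\tilde m\cdot\ell=-\zeta$, the first term is

$$(\hat h^{(2)}\phi_0)(M,\tilde m)=ik\,h^{(2)}(M,M).\tag{3.7}$$

Only one Einstein equation is therefore needed. Let $\xi_1,\xi_2$ be the polarization vectors of the two modes, and put

$$c=\xi_1\cdot\xi_2,\qquad\mu=M\cdot q_1=-M\cdot q_2,\qquad d=(\xi_1\cdot q_2)(\xi_2\cdot M)-(\xi_2\cdot q_1)(\xi_1\cdot M).$$

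Contract (2.7) with $M^\mu M^\nu$. The terms with two derivatives along $M$ give $-\mu^2c^2$, and those with one give $-2\mu cd$. The remaining terms give $-d^2-Q^2c\,(\xi_1\cdot M)(\xi_2\cdot M)$.

By (3.6), $2R^{(1)}[X](M,M)=Q^2X(M,M)$. Moreover $\frac12(h\cdot h)(M,M)=c\,(\xi_1\cdot M)(\xi_2\cdot M)$. Hence

$$h^{(2)}(M,M)=\frac{(\mu c+d)^2}{2kW}.\tag{3.8}$$

There are three kinds of pairs.

*Two modes of $\bar H$.* Here $c=d=0$, and neither mode occurs in $\phi_1$. There is no contribution.

*Two modes of $H$.* Here $c=0$ and $d=\zeta W(\beta_2-\beta_1)$, so that (3.7) equals $\frac i2\zeta^2W(\beta_1-\beta_2)^2$. The second mode, acting on $q_1\wedge\xi_1$, gives $-w_1(\beta_1-\beta_2)^2\,\ell\wedge\bar m$. Since $(\ell\wedge\bar m)(M,\tilde m)=\zeta^2$, the two orderings in $\hat h\phi_1$ add up to $-\frac i2\zeta^2W(\beta_1-\beta_2)^2$. The total vanishes.

*One mode of each.* Let $q_1=q=wn_\beta$ and $\xi_1=\xi_\beta$. Let $q_2=-q'=-w'n_{\beta'}$ and $\xi_2=m+\bar\beta'\ell$. Then

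$$W=w-w',\qquad c=1,\qquad\mu=-w(1-\zeta\bar\beta),\qquad d=-\zeta w(\bar\beta-\bar\beta').$$

Thus (3.7) equals $\frac i2w^2(1-\zeta\bar\beta')^2/W$. The second mode, acting on $q\wedge\xi_1$, gives

$$\big[q-(\xi_2\cdot q)\,\xi_1\big]\wedge\xi_2=w\,(n+\bar\beta'\bar m)\wedge\xi_2 ,$$

so that $(\hat h\phi_1)(M,\tilde m)=-\frac i2w(1-\zeta\bar\beta')^2$. Adding the two terms and using (3.6), we obtain $k'Y(M,\tilde m)=iT_+$.

The result $T_-$ for negative helicity follows by the reflection which exchanges $m$ with $\bar m$ and $H$ with $\bar H$. Together,

$$T_\pm=\frac{ww'}{P^2}\,(k'-x_\pm)^2,\qquad x_+=\frac{\mathbf P\cdot\mathbf p'+i\,\mathbf P\times\mathbf p}{2w'},\qquad x_-=\frac{\mathbf P\cdot\mathbf p-i\,\mathbf P\times\mathbf p}{2w},\tag{3.9}$$

where

$$\mathbf P=\mathbf p-\mathbf p',\qquad k'=k+\frac{p^2}{2w}-\frac{p'^2}{2w'} .$$

As a check, $-K\cdot q=k'w|1-\zeta\bar\beta|^2=kw'$, and similarly with $q$ and $q'$ exchanged. This gives $|T_+|=k^2w^2/Q^2$ and $|T_-|=k^2w'^2/Q^2$. Up to the factor $32\pi G$, these are the moduli of the graviton–photon helicity amplitudes of [12].

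## IV. PHASE-SHIFT

We call transmitted the outgoing wave with $K^0>0$ and $K_z>0$. Continuing it as a free wave to the reference plane $v=0$, we write its amplitude for helicity $\pm$ as $e^{-iku}(1+i\lambda^2\delta_\pm)$. By Sec. III,

$$\delta_\pm(u,\mathbf x)=2\pi\int dw\,d^2p\,dw'd^2p'\;\delta(K^2)\,T_\pm\;a(w,\mathbf p)\,\bar a(w',\mathbf p')\;e^{i\mathbf P\cdot\mathbf x-i(k'-k)u},\tag{4.1}$$

where the integral is restricted to transmitted waves. The measure $\delta(K^2)$ is regular. A critical point of $K^2$ on its zero set would force $q$ to be parallel to $\ell$, which is excluded.

For large $k$ the leading term of (4.1) is the same for the two helicities, and obeys

$$\Delta\delta_\pm=-\frac k2\int|\dot H|^2dv .$$

This is the Shapiro phase produced by the energy of the packet, of the form familiar from gravitational shock waves [16]. It contains the usual infinite Coulomb constant, which cancels in the difference

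$$\psi_k=\tfrac12(\delta_--\delta_+)=\int d^2P\;\tilde\psi_k(\mathbf P)\,e^{i\mathbf P\cdot\mathbf x}.\tag{4.2}$$

A linearly polarized wave is a sum of the two helicities. The real part of $\psi_k$ is the angle through which it is rotated, in the right-handed sense about the beam. The imaginary part measures its ellipticity.

We need $\tilde\psi_k$ in two regimes: $k$ large with any $\mathbf P$, and $k$ fixed with $P$ small. For a transmitted wave $0\le W\le P$. Also, $k'-k$ is bounded, and it is $O(P+W)$ when $P$ is small. In either regime we therefore have $k'\ge k/2$, and so $W\le P^2/k$.

The equation $K^2=P^2-2k'W=0$ then has a single root $W$. The integration of $\delta(K^2)$ over $w'$ gives the factor $(2k')^{-1}[1+O(W/k)]$. We put

$$\kappa=\frac{p^2-|\mathbf p-\mathbf P|^2}{2w}=\frac{\mathbf P\cdot\mathbf p}{w}+O(P^2).$$

From (3.9) we find

$$k'=k+\kappa+O(W),\qquad x_++x_-=\kappa+O(PW),\qquad x_+-x_-=-\frac{P^2-2i\,\mathbf P\times\mathbf p}{2w}+O(PW),$$

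and

$$T_--T_+=\frac{ww'}{P^2}\,(x_+-x_-)(2k'-x_+-x_-).$$

The integrand is $O(1/P)$. Replacing $w'$ by $w$ in its smooth factors therefore costs $O(W/P)=O(P/k)$, and we arrive at

$$\tilde\psi_k=-\frac\pi2\int dw\,d^2p\;w\left(1-\frac{2i\,\mathbf P\times\mathbf p}{P^2}\right)\left(1-\frac\kappa{2k}\right)a(w,\mathbf p)\,\bar a(w,\mathbf p-\mathbf P)\,e^{-i\kappa u}+O(P/k).\tag{4.3}$$

In the first regime the constant in the remainder does not depend on $k$. Another choice of reference plane would change only the remainder.

## V. POLARIZATION

In the notation of (4.2), the Fourier transforms of the densities (2.5) are

$$\begin{aligned}\tilde s&=\frac1{4G}\int dw\,d^2p\;w\;a(w,\mathbf p)\,\bar a(w,\mathbf p-\mathbf P)\,e^{-i\kappa u},\\ \tilde{\boldsymbol\Pi}&=\frac1{8G}\int dw\,d^2p\;w\left(\mathbf p-\tfrac12\mathbf P\right)a(w,\mathbf p)\,\bar a(w,\mathbf p-\mathbf P)\,e^{-i\kappa u}.\end{aligned}$$

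The limit $k\to\infty$ of (4.3) is therefore

$$\tilde\psi=-2\pi G\,\tilde s+8\pi G\,\frac{i\,\mathbf P\times\tilde{\boldsymbol\Pi}}{P^2}.\tag{5.1}$$

This is Eq. (1.1), with $\Delta^{-1}$ defined by decay at large $|\mathbf x|$. Since $\mathbf P$ ranges over a bounded set, $\psi_k=\psi+O(1/k)$ uniformly in $\mathbf x$. The limit is real, so it is a pure rotation.

We turn to the sum rule. The integral in (1.2) equals

$$\int d^2P\;\tilde\psi_k(\mathbf P)\,\pi R^2e^{-R^2P^2/4}.$$

The region $P\ge P_0>0$ contributes nothing in the limit. Thus $\Sigma$ is $(2\pi)^2$ times the limit, as $P\to0$, of the average of $\tilde\psi_k$ over the direction of $\mathbf P$.

First consider (5.1). We expand

$$(2\pi)^2\,\tilde{\boldsymbol\Pi}=\int\boldsymbol\Pi\,d^2x-iP_B\int x_B\,\boldsymbol\Pi\,d^2x+O(P^2).$$

The first term gives a contribution odd in $\mathbf P$, which averages to zero. In the second, $P_AP_B/P^2$ averages to $\frac12\delta_{AB}$. Using (2.6) we get

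$$\Sigma=-2\pi G\,\mathcal H+4\pi G\int\mathbf x\times\boldsymbol\Pi\;d^2x=4\pi G\,J_z+2\pi G\,\mathcal H .$$

For any fixed $k>0$, Eq. (4.3) gives

$$\tilde\psi_k-\tilde\psi=-\frac{i\pi}{2k}\int dw\,d^2p\;\frac{(\mathbf P\times\mathbf p)(\mathbf P\cdot\mathbf p)}{P^2}\,|a|^2+O(P).$$

The explicit term has zero angular average. This proves Eq. (1.2) at every frequency, even when the light has a longer wavelength than the gravitational waves. It also shows that the integrated ellipticity vanishes.

The two terms of (1.2) have different meanings. For weak stationary matter the Skrotskii rotation [1] is $-\frac12\int({\rm curl}\,\mathbf g)_z\,dz$, where $g_i=g_{0i}$ tends to $-2G(\mathbf J\times\mathbf r)_i/r^3$ at large distance. By Stokes' theorem its integral over the front is $4\pi GJ_z$. The first term of (1.2) is therefore the frame dragging which matter of the same angular momentum would produce.

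The second term has no counterpart in that formula, and it does not depend on the direction of the beam. If the packet has no component along either $\hat z$ or $-\hat z$, the two opposite beams give

$$\tfrac12\left[\Sigma(\hat z)+\Sigma(-\hat z)\right]=2\pi G\,\mathcal H=4\pi G\hbar\,(N_+-N_-).\tag{5.2}$$

This is the behaviour of an optically active medium. Each graviton contributes an area $\pm4\pi G\hbar$, whatever its frequency and direction.

## VI. POLARIZATION ALONG THE RAYS

We now derive (1.1) without using Secs. III–V. The argument also shows how $\psi$ is measured: one compares the polarizations of different rays by parallel transport along the wave front, before and after the encounter.

Consider a null hypersurface in any vacuum space–time. Let $v$ be an affine parameter on its generators, let $\ell=\partial_v$, and let $x^A$ label the generators. The cuts $v=\text{const}$ have metric $\gamma_{AB}$, connection $D_A$ and area form $\epsilon_{AB}$. We write

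$$\nabla_A\ell=\Theta_A{}^B\partial_B+\omega_A\ell,\qquad\Theta_{AB}=\tfrac12\dot\gamma_{AB},\qquad\theta=\Theta_A{}^A .$$

The vacuum equation $R_{\mu A}\ell^\mu=0$ is Damour's equation [17],

$$\dot\omega_A+\theta\,\omega_A+D^B\Theta_{BA}-D_A\theta=0 .\tag{6.1}$$

Let $e^A$ be the unit polarization vector, and let $e_\perp^A$ be its rotation through a right angle. Both obey the transport law $\dot e^A=-\Theta^A{}_Be^B$. The twist

$$\tau_A=e_{\perp B}\,D_Ae^B$$

is the gradient of the polarization angle relative to parallel transport on the cut. We differentiate it, using $\dot\Gamma^B_{AC}=D_A\Theta^B{}_C+D_C\Theta^B{}_A-D^B\Theta_{AC}$, and find

$$\dot\tau_A=\epsilon^{CB}D_C\Theta_{BA}=\epsilon_A{}^B\left(D^C\Theta_{CB}-D_B\theta\right).$$

Now use (6.1) and $\partial_v\epsilon_A{}^B=\theta\,\epsilon_A{}^B-2\epsilon_{AC}\Theta^{CB}$. The result is the exact law

$$\partial_v\left(\tau_A+\epsilon_A{}^B\omega_B\right)=-2\,\epsilon_{AC}\,\Theta^{CB}\omega_B ,\tag{6.2}$$

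which is also contained in the Newman–Penrose equations [18].

In our case, by (2.4), the plane $u=\text{const}$ is null and $v$ is affine through first order, with

$$\Theta_{AB}=\tfrac12\lambda\,\dot h_{AB},\qquad\omega_A=-\tfrac12\lambda\,\partial_Bh_{BA}.$$

The second-order displacement of the hypersurface is irrelevant, since the background is flat.

Let $\delta\tau$ be the change of $\tau$ between $v_0$ and $v_1$, and let square brackets denote the difference of end values. The right side of (6.2) is of second order. At first order $\delta\tau$ therefore consists of end values only, which tend to zero. At second order

$$\delta\tau^{(2)}_A=\epsilon_{AC}Z_C-\left[\epsilon_A{}^B\omega_B\right]^{(2)},\qquad Z_C=\frac12\int_{v_0}^{v_1}\dot h_{CB}\,\partial_Dh_{DB}\,dv .\tag{6.3}$$

We have the identity

$$\dot h_{CB}\,\partial_Dh_{DB}={\rm Re}(\dot{\bar H}\partial_CH)+\epsilon_{CD}\,{\rm Im}(\dot{\bar H}\partial_DH).$$

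On the whole ray, an integration by parts gives $\int{\rm Im}(\dot{\bar H}\partial_DH)\,dv=4\pi G\,\partial_Ds$. Hence, as $v_0\to-\infty$ and $v_1\to\infty$,

$$\nabla\times\mathbf Z\;\to\;-8\pi G\,\nabla\times\boldsymbol\Pi-2\pi G\,\Delta s .\tag{6.4}$$

It remains to show that the end values disappear. By (6.3), the divergence of $\delta\tau^{(2)}$ is $\nabla\times\mathbf Z$, up to end values of $\nabla\times\boldsymbol\omega^{(2)}$ and of terms quadratic in $h$. Its curl consists of end values of the Gaussian curvature of the cuts.

By the Gauss and Ricci equations, each of these end values is a component of the linearized curvature of $X$, plus rapidly decreasing terms quadratic in $h$. It therefore has the form

$$\int dW\,d^2P\;B(W,\mathbf P)\,e^{i\mathbf P\cdot\mathbf x-iWv}.$$

We claim that $B/P$ is integrable. By (2.8) it suffices to integrate $|\beta_1-\beta_2|^{-1}|\mathbf p_1+\mathbf p_2|^{-1}$ over the support of the amplitudes. As a function of $\mathbf p_2$, this has two singular points, a distance $|w_1+w_2|\,p_1/|w_1|$ apart. The integral over $\mathbf p_2$ is thus bounded by a constant times $1+\big|\log(|w_1+w_2|\,p_1)\big|$, which is integrable in the other variables.

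The Riemann–Lebesgue lemma in $W$ and dominated convergence now apply. They show that the transverse Fourier transforms of the end values, divided by $P$, tend to zero in $L^1(d^2P)$ as $|v|\to\infty$.

Finally, $\dot\tau$ is itself a Riemann component plus terms in $\Theta\omega$. Hence $\delta\tau^{(2)}$ has an integrable transverse Fourier transform, and it is determined by its divergence and its curl. We conclude from (6.4) that, uniformly in $\mathbf x$,

$$\delta\tau^{(2)}_A\;\to\;\partial_A\psi,\qquad\Delta\psi=-2\pi G\,\Delta s-8\pi G\,\nabla\times\boldsymbol\Pi .$$

If the angle is referred to rays which pass far from the packet, this is Eq. (1.1).

## VII. APPLICATIONS

As a first example, let a packet of positive helicity meet the light head on, with $a$ depending only on $w>0$ and $|\mathbf p|$. Then $\boldsymbol\Pi$ is radial, and

$$\psi=-2\pi G\,s .$$

The rotation is confined to the rays which cross the packet. Since $J_z=-\mathcal H$, it is exactly one half of what frame dragging alone would give. If $H\simeq h_0e^{-2i\chi v}$ over a length $L$ of the ray, with $\chi$ the gravitational frequency, then

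$$\psi\simeq-\tfrac12\,\chi\,h_0^2\,L .\tag{7.1}$$

Unlike the first-order effect of [2], this angle grows with the path and survives after the wave has passed.

As a second example, consider a background made of independent packets with random phases, whose axes are distributed uniformly over the front. Suppose that the ensemble is invariant under rotations about each axis and under a half turn which reverses the axis.

Cross terms between different packets average to zero. The mean $\nabla\times\boldsymbol\Pi$ of one packet is axisymmetric and has zero integral, so its mean rotation decreases rapidly and integrates to $\langle\Sigma\rangle$. Moreover $\langle J_z\rangle=0$. The mean rotation of a ray is therefore $2\pi G$ times the helicity crossed per unit area:

$$\langle\psi\rangle=4\pi G\hbar\int(n_+-n_-)\,dl ,\tag{7.2}$$

where $n_\pm$ are the number densities of the gravitons.

To estimate the size of (7.2) we neglect the expansion of the universe. A narrow-band background with density parameter $\Omega$ and degree of circular polarization $\mathcal P$ gives

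$$\langle\psi\rangle\simeq\tfrac32\,\mathcal P\,\Omega\,H_0^2L/\chi ,$$

where $H_0$ is the Hubble constant. For $\mathcal P=1$, $\Omega=10^{-8}$, a frequency of $3$ nHz and $L=1/H_0$, this is of order $10^{-18}$ rad.

## VIII. CONCLUSION

The Maxwell equations have been solved in the field of a packet of gravitational waves, in closed form at first order and for the transmitted wave at second order. No restriction was placed on the ratio of the two wavelengths. The first net change of polarization occurs at second order. For short wavelengths it is the rotation (1.1), which was obtained by two independent methods. Its integral over the front obeys the sum rule (1.2) at all frequencies.

The sum rule separates the frame dragging due to the angular momentum of the radiation from an optical activity due to its helicity. This gives an answer, within perturbation theory on flat space–time, to the question raised in [2]. A cumulative effect on distant light does exist when the background has a net helicity, but our estimate places it far below any foreseeable measurement.

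We have not treated gravitational components exactly parallel to the light, rays which pass near the sources of the waves, or distances over which the focusing of the beam ceases to be a small perturbation.
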